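\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rpad}{\delta_{\mathrm{R}}}
\newcommand{\lpad}{\delta_{\mathrm{L}}}
\newcommand{\ew}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\co}[1]{\overline{#1}}

\begin{document}

\title{A short route to finite Gr\"obner--Shirshov bases and
biautomatic structures for Plactic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cain, Gray \& Malheiro proved that Plactic monoids of finite rank have
finite complete rewriting systems, so that their algebras have finite
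Gr\"obner--Shirshov bases, and that these monoids are biautomatic. This
paper derives these results directly from the defining relations,
assuming no theory of Young tableaux. Confluence follows from a symmetry,
the complementation of columns. Biautomaticity follows from the same
symmetry and one inequality between running maxima. Knuth's cross-section
theorem is obtained along the way.
\end{abstract}

\section{Introduction}

The Plactic monoid $M_n$ is the algebraic structure behind Schensted's
insertion algorithm \cite{schensted}. Knuth \cite{knuth} found its
defining relations and showed that each of its elements is represented by
exactly one Young tableau. For its role in the theory of symmetric
functions, see \cite[Chapter~5]{lothaire}.

Cain, Gray \& Malheiro \cite{cgm} showed that taking the columns of
tableaux as generators yields a finite complete rewriting system for
$M_n$, and hence a finite Gr\"obner--Shirshov basis for the Plactic
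algebra. They went on to settle a question of Zelmanov by proving that
$M_n$ is biautomatic. Their first proof rests on Knuth's theorem and on
Schensted's theorem about monotone subsequences. Their second adds two
separate analyses: a simulation of row insertion for right
multiplication, and three lemmata on column insertion for left
multiplication.

The column presentation has since been studied in several ways. Bokut,
Chen, Chen \& Li \cite{bccl} give a recursion for the product of two
columns and resolve the overlaps of rules by calculating with it, which
makes their proof independent of Knuth's theorem. Lopatkin
\cite{lopatkin} and Lebed \cite{lebed} show, by following individual
letters, that this product satisfies the Yang--Baxter equation; see also
Dehornoy \& Guiraud \cite{dg}. Abram \& Reutenauer \cite[\S~12]{ar}
reprove the presentation using Knuth's theorem. A second proof of both
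completeness and biautomaticity, which extends to other Lie types, uses
crystal bases \cite{cgmcrystal}.

The aim of this paper is to prove both results from a single calculation
with two columns (Lemma~\ref{lem:two}). We use neither Knuth's theorem nor
Schensted's, we never trace a bumping route through a tableau, and we
never calculate an overlap of rules. Two observations take the place of
all this. First, confluence only concerns products of three columns. In a
reduced form of such a product, the first column is determined by
decreasing subsequences, the last by the same argument applied to
complements, and the middle one consists of the remaining letters
(Lemma~\ref{lem:confluent}). Second, a one-line inequality shows that a
tableau can be multiplied on the right by any column in one pass
(Lemma~\ref{lem:right}). Taking complements turns this into the
corresponding statement on the left.

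These two arguments are the contribution of the paper, and the ingredients
are due to others. The rewriting system, its termination order, the
language of representatives and the use of transducers come from
\cite{cgm}. The encoding of columns by counting functions is used in
\cite{bccl}, and formula \eqref{eq:sigma} is a closed form of the
recursion given there. That formula is a Pitman transform; Biane,
Bougerol \& O'Connell \cite{bbo} prove braid relations for such transforms
by manipulating iterated infima. The existence part of
Lemma~\ref{lem:two} is Schensted's column insertion for two columns. The
possibility of multiplying in one pass is implicit in \cite{dg,lebed}, and
complementation is a familiar operation on tableaux; see, for example,
\cite{rssw}.

\section{Preliminaries}

We write $\ew$ for the empty word and $|w|$ for the length of a word $w$.
A rewriting system is \emph{complete} if it is noetherian and confluent.
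Each element of the monoid it presents then has exactly one irreducible
representative. By the critical pair lemma \cite[Chapter~2]{bookotto}, a
noetherian system whose left-hand sides are distinct words of length two
is confluent provided that every word of length three rewrites to only one
irreducible word.

For functions $f,g\colon\{0,\ldots,n\}\to\mathbb{Z}$, write $f\succeq g$
if $f(p)\geq g(p)$ for all $p$. The \emph{running maximum}
\[
f\up(p)=\max_{0\leq q\leq p}f(q)
\]
is the least non-decreasing function $g$ with $g\succeq f$.

\subsection{Plactic monoid}

The \emph{Plactic monoid} $M_n$ is the quotient of the free monoid on
$A=\{1<\cdots<n\}$ by the congruence $\equiv$ generated by
\begin{align}
xzy&\equiv zxy \qquad (x\leq y<z), \label{eq:k1}\\
yxz&\equiv yzx \qquad (x<y\leq z). \label{eq:k2}
\end{align}

A \emph{column} is a strictly decreasing word, which here may be empty. We
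identify a column $\alpha$ with its set of letters, and also with its
counting function
\[
\alpha(p)=\#\{x\in\alpha : x\leq p\}\qquad(0\leq p\leq n).
\]
Sums, differences and $\succeq$ refer to these functions, while
juxtaposition always means concatenation of words. Thus
$\alpha\succeq\beta$ says that $|\alpha|\geq|\beta|$ and that, for each
$i\leq|\beta|$, the $i$-th smallest letter of $\alpha$ is at most that of
$\beta$. So a \emph{tableau}, listed by columns, is a sequence
$\alpha_1\succeq\cdots\succeq\alpha_k$ of non-empty columns, with
$k\geq0$. Since the relations only permute letters, arbitrary columns
satisfy
\begin{equation}\label{eq:content}
\alpha_1\cdots\alpha_k\equiv\beta_1\cdots\beta_k
\implies \alpha_1+\cdots+\alpha_k=\beta_1+\cdots+\beta_k.
\end{equation}

For $w\in A^*$, let $\ell_w(p)$ be the greatest length of a strictly
decreasing subsequence of $w$ whose letters are at most $p$. Clearly
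$\ell_\alpha=\alpha$ for a column $\alpha$. The following properties are
classical.

\begin{lemma}\label{lem:ell}
\begin{enumerate}
\item If $w\equiv w'$, then $\ell_w=\ell_{w'}$.
\item If $\alpha$ is a column, then
  $\ell_{\alpha w}=\alpha+(\ell_w-\alpha)\up$.
\item If $\alpha_1\succeq\cdots\succeq\alpha_k$ are columns, then
  $\ell_{\alpha_1\cdots\alpha_k}=\alpha_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each relation exchanges adjacent letters $x<z$. The only decreasing
subsequences affected are those using both letters of the factor $zx$. In
such a subsequence, replace $x$ by $y$ for \eqref{eq:k1}, and $z$ by $y$
for \eqref{eq:k2}. This gives a strictly decreasing subsequence of the
other word, of the same length and with no larger maximum.

(2) A strictly decreasing subsequence of $\alpha w$ with letters at most
$p$ consists, for some $q\leq p$, of letters of $\alpha$ in $(q,p]$
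followed by a strictly decreasing subsequence of $w$ with letters at most
$q$. For given $q$, the greatest possible length is
$\alpha(p)-\alpha(q)+\ell_w(q)$.

(3) This follows from (2) by induction, since $(\alpha_2-\alpha_1)\up=0$.
\end{proof}

\subsection{Biautomatic structures}

Given words $u$ and $v$, pad the shorter one on the right with a new
symbol $\$$ until the lengths agree, and read the result as a word of
pairs of symbols. Denote this word by $(u,v)\rpad$. Padding on the left
defines $(u,v)\lpad$.

\begin{definition}
Let $B$ be a finite generating set of a monoid $M$, and let
$L\subseteq B^*$ be a regular language mapping onto $M$. For
$b\in B\cup\{\ew\}$, put
\[
L_b=\{(u,v)\in L\times L : ub=_M v\},\qquad
{}_bL=\{(u,v)\in L\times L : bu=_M v\}.
\]
We call $(B,L)$ a \emph{biautomatic structure} if all the languages
$L_b\rpad$, $L_b\lpad$, ${}_bL\rpad$ and ${}_bL\lpad$ are regular.
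\end{definition}

This is the strong notion of biautomaticity used in \cite{cgm}.

A \emph{transducer} is a finite automaton whose edges are labelled by
pairs of words. The labels of its accepting paths, concatenated in each
component, form a \emph{rational} relation. We need only an easy case of a
standard synchronization result \cite{fs}, and include the proof.

\begin{proposition}\label{prop:sync}
Let $s\geq0$, and let $R$ be a rational relation with $|v|=|u|+s$ for all
$(u,v)\in R$. Then $R\rpad$ and $R\lpad$ are regular.
\end{proposition}

\begin{proof}
Replacing every $u$ by $u\$^s$, or every $u$ by $\$^su$, preserves
rationality, so assume $s=0$. Discard all states that lie on no accepting
path. If a path from an initial state to a state $q$ has label $(u,v)$,
then $|u|-|v|$ depends only on $q$, as one sees by appending a fixed path
from $q$ to a final state. So these differences are bounded. An automaton
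reading two words in step can therefore guess an accepting path, storing
only the current state and the boundedly many letters that it has read
and the path has not yet used.
\end{proof}

\section{Complete rewriting system \& Gr\"obner--Shirshov basis}

We begin with the product of two columns, from which everything else will
be deduced.

\begin{lemma}\label{lem:two}
For any columns $\alpha,\beta$ there is exactly one pair of columns
$\sigma(\alpha,\beta)=(\gamma,\delta)$ with $\gamma\succeq\delta$ and
$\gamma\delta\equiv\alpha\beta$. It is given by
\begin{equation}\label{eq:sigma}
\sigma(\alpha,\beta)=(\alpha+\mu,\ \beta-\mu),
\qquad\text{where }\mu=(\beta-\alpha)\up.
\end{equation}
\end{lemma}

\begin{proof}
Any such pair has $\gamma=\ell_{\gamma\delta}=\ell_{\alpha\beta}
=\alpha+\mu$ by Lemma~\ref{lem:ell}, and then $\delta=\beta-\mu$ by
\eqref{eq:content}.

For existence, we show by induction on $|\alpha|$ that
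$\alpha\beta\equiv\gamma\delta$ for some columns $\gamma,\delta$ with
$\delta\subseteq\beta$ and $\alpha\succeq\delta$. This suffices, since
then $\gamma=\alpha+(\beta-\delta)\succeq\alpha\succeq\delta$.

If $\alpha\beta$ is a column, in particular if $\alpha=\ew$, take
$\gamma=\alpha\beta$ and $\delta=\ew$. Otherwise write $\alpha=\alpha'x$
and $\beta=uyv$, where $x$ is the last letter of $\alpha$ and $y$ is the
least letter of $\beta$ with $y\geq x$. Moving $x$ to the right through
$u$ by \eqref{eq:k1}, and then $y$ to the right through $v$ by
\eqref{eq:k2}, gives
\[
xuyv\equiv uxyv\equiv uxvy.
\]
The word $uxv$ is a column. By induction,
$\alpha'uxv\equiv\gamma\delta'$ with $\delta'\subseteq uxv$ and
$\alpha'\succeq\delta'$. Since $\alpha'$ has no letter $\leq x$, neither
has $\delta'$, and so $\delta'\subseteq u$. Hence $\delta=\delta'y$ is a
column contained in $\beta$, and $\alpha\beta\equiv\gamma\delta$. Finally,
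$\alpha\succeq\delta$ because $\alpha'\succeq\delta'$ and $x\leq y$.
\end{proof}

For example, if $\alpha=41$ and $\beta=532$, then $\beta-\alpha$ takes the
values $0,-1,0,1,0,1$ at $p=0,\ldots,5$. Its running maximum increases
only at $p=3$, so the letter $3$ changes column:
$\sigma(41,532)=(431,52)$.

Let $\co\alpha$ be the column $A\setminus\alpha$. Since
$\co\alpha(p)=p-\alpha(p)$, complementation reverses $\succeq$.

\begin{lemma}\label{lem:dual}
If $\sigma(\alpha,\beta)=(\gamma,\delta)$, then
$\sigma(\co\beta,\co\alpha)=(\co\delta,\co\gamma)$.
\end{lemma}

\begin{proof}
Since $\co\alpha-\co\beta=\beta-\alpha$, both pairs have the same $\mu$ in
\eqref{eq:sigma}. Moreover $\co\beta+\mu=\co\delta$ and
$\co\alpha-\mu=\co\gamma$.
\end{proof}

Let $C$ be an alphabet with a symbol $c_\alpha$ for each of the $2^n-1$
non-empty columns $\alpha$, and let $c_\ew$ stand for the empty word. The
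rewriting system of \cite{cgm} is the finite set of rules
\[
\T=\bigl\{c_\alpha c_\beta\to c_\gamma c_\delta :
c_\alpha,c_\beta\in C,\ \alpha\not\succeq\beta,\
(\gamma,\delta)=\sigma(\alpha,\beta)\bigr\}.
\]
Its irreducible words are the words $c_{\alpha_1}\cdots c_{\alpha_k}$ for
which $\alpha_1\succeq\cdots\succeq\alpha_k$ is a tableau.

\begin{lemma}\label{lem:presents}
The map $c_\alpha\mapsto\alpha$ induces an isomorphism from
$N=\langle C\mid\T\rangle$ to $M_n$.
\end{lemma}

\begin{proof}
It induces a homomorphism by Lemma~\ref{lem:two}. In $N$ we have
$c_\alpha c_\beta=c_\gamma c_\delta$ whenever
$\sigma(\alpha,\beta)=(\gamma,\delta)$: if this is not a rule, then
$\alpha\succeq\beta$ or $\alpha=\ew$, and the two sides are the same word.
By the uniqueness in Lemma~\ref{lem:two}, it follows that
\[
\alpha\beta\equiv\alpha'\beta'\implies
c_\alpha c_\beta=_N c_{\alpha'}c_{\beta'}.
\]
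In particular $c_xc_\beta=_Nc_{x\beta}$ whenever $x\beta$ is a column, so
$c_{x_1\cdots x_k}=_Nc_{x_1}\cdots c_{x_k}$ for every column
$x_1\cdots x_k$. The defining relations are also equalities between
products of two columns, namely $(x)(zy)\equiv(zx)(y)$ and
$(yx)(z)\equiv(y)(zx)$. So they hold in $N$, and $x\mapsto c_x$ induces an
inverse homomorphism.
\end{proof}

Order $C$ totally so that longer columns are smaller. Give $C^*$ the
resulting degree-lexicographic order, which is a well-order compatible
with concatenation.

\begin{lemma}\label{lem:noetherian}
Every rule of $\T$ is decreasing in this order. Hence $(C,\T)$ is
noetherian.
\end{lemma}

\begin{proof}
No rule increases length. If $\alpha\not\succeq\beta$, then $\mu(n)>0$ in
\eqref{eq:sigma}, so $|\gamma|>|\alpha|$ and $c_\gamma$ is smaller than
$c_\alpha$.
\end{proof}

\begin{lemma}\label{lem:confluent}
The system $(C,\T)$ is confluent.
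\end{lemma}

\begin{proof}
Suppose that a word $c_\alpha c_\beta c_\gamma$ of length three rewrites
to an irreducible word. Write the latter as
$c_{\alpha'}c_{\beta'}c_{\gamma'}$ with
$\alpha'\succeq\beta'\succeq\gamma'$, adding empty columns at the end if
necessary. Then $(\alpha',\beta',\gamma')$ arises from
$(\alpha,\beta,\gamma)$ by repeatedly applying $\sigma$ to adjacent
entries. (When a rule creates an empty column, move it to the end using
$\sigma(\ew,\eta)=(\eta,\ew)$.) So Lemmata~\ref{lem:two}
and~\ref{lem:dual} give
\[
\alpha'\beta'\gamma'\equiv\alpha\beta\gamma
\qquad\text{and}\qquad
\co{\gamma'}\,\co{\beta'}\,\co{\alpha'}\equiv
\co\gamma\,\co\beta\,\co\alpha.
\]
Since also $\co{\gamma'}\succeq\co{\beta'}\succeq\co{\alpha'}$,
Lemma~\ref{lem:ell} and \eqref{eq:content} yield
\[
\alpha'=\ell_{\alpha\beta\gamma},\qquad
\co{\gamma'}=\ell_{\co\gamma\,\co\beta\,\co\alpha},\qquad
\beta'=\alpha+\beta+\gamma-\alpha'-\gamma'.
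\]
Thus the irreducible word is determined by $\alpha$, $\beta$ and $\gamma$,
and the critical pair lemma applies.
\end{proof}

Lemmata~\ref{lem:presents}--\ref{lem:confluent} prove the first main
result.

\begin{theorem}\label{thm:fcrs}
The Plactic monoid $M_n$ is presented by the finite complete rewriting
system $(C,\T)$. In particular, each element of $M_n$ is represented by
exactly one tableau.
\end{theorem}

Any monoid with a finite complete rewriting system has finite derivation
type \cite{sok} and is of type left and right $\mathrm{FP}_\infty$
\cite{anick,cohen}. Hence, as in \cite{cgm}:

\begin{corollary}
The monoid $M_n$ has finite derivation type and is of type left and right
$\mathrm{FP}_\infty$.
\end{corollary}

\begin{theorem}\label{thm:gsb}
For every field $\Bbbk$, the set $F=\{l-r:(l\to r)\in\T\}$ is a finite
Gr\"obner--Shirshov basis for $\Bbbk[M_n]$ over $C$, in the
degree-lexicographic order.
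\end{theorem}

\begin{proof}
By Lemma~\ref{lem:presents}, $F$ generates the kernel $I$ of
$\Bbbk[C^*]\to\Bbbk[M_n]$. By Lemma~\ref{lem:noetherian}, the leading word
of $l-r$ is $l$. So we must show that the leading word of each non-zero
$f\in I$ is reducible. If it were not, then reducing the other words of
$f$, which only lowers them, would give a non-zero combination of
irreducible words lying in $I$. This is impossible, since these words
represent distinct elements of $M_n$.
\end{proof}

\section{Biautomaticity}

Our language of representatives is the set of column readings of tableaux,
\[
L=\{\alpha_1\cdots\alpha_k : k\geq0,\
\alpha_1\succeq\cdots\succeq\alpha_k\text{ columns}\}\subseteq A^*.
\]
Allowing empty columns here makes no difference. The language $L$ is
regular, being the image under $c_\alpha\mapsto\alpha$ of the set of words
avoiding the finitely many left-hand sides of $\T$. By
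Theorem~\ref{thm:fcrs}, it contains exactly one representative of each
element of $M_n$.

\subsection{Right-multiplication by transducer}

\begin{lemma}\label{lem:right}
Let $\alpha_1\succeq\cdots\succeq\alpha_k$ be columns and let $\gamma_k$
be any column. For $i=k,\ldots,1$, put
$(\gamma_{i-1},\beta_i)=\sigma(\alpha_i,\gamma_i)$. Then
\[
\alpha_1\cdots\alpha_k\gamma_k\equiv\gamma_0\beta_1\cdots\beta_k
\qquad\text{and}\qquad
\gamma_0\succeq\beta_1\succeq\cdots\succeq\beta_k.
\]
\end{lemma}

\begin{proof}
The congruence and $\gamma_0\succeq\beta_1$ hold by the definition of
$\sigma$. Put $\mu_i=(\gamma_i-\alpha_i)\up$, so that
$\gamma_{i-1}=\alpha_i+\mu_i$ and $\beta_i=\gamma_i-\mu_i$. For $i>1$ we
have $\mu_i=\gamma_{i-1}-\alpha_i\succeq\gamma_{i-1}-\alpha_{i-1}$. As
$\mu_i$ is non-decreasing, this gives $\mu_i\succeq\mu_{i-1}$. Therefore
\[
\beta_{i-1}=\gamma_{i-1}-\mu_{i-1}\succeq\gamma_{i-1}-\mu_i
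=\alpha_i\succeq\gamma_i-\mu_i=\beta_i.\qedhere
\]
\end{proof}

Let $a\in A$. With $\gamma_k=a$, the recursion in Lemma~\ref{lem:right} is
a transducer working from right to left. It has one final state, and its
other states are pairs of columns $(\alpha,\gamma)$, recording the column
last read and the column being carried. The initial state is $(\ew,a)$.
From $(\alpha,\gamma)$ there is an edge labelled $(\ew,\gamma)$ to the
final state, and for each non-empty column $\alpha'\succeq\alpha$ there is
an edge
\[
(\alpha,\gamma)\xrightarrow{\ (\alpha',\,\beta)\ }(\alpha',\gamma'),
\qquad\text{where }(\gamma',\beta)=\sigma(\alpha',\gamma).
\]
Accepting paths correspond to tableaux
$\alpha_1\succeq\cdots\succeq\alpha_k$. The labels on such a path,
concatenated from right to left, give
$(\alpha_1\cdots\alpha_k,\ \gamma_0\beta_1\cdots\beta_k)$. By
Lemma~\ref{lem:right} and the uniqueness of representatives in $L$, these
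are exactly the pairs in $L_a$. Reversing the edges and exchanging the
initial and final states shows that $L_a$ is rational.

\subsection{Left-multiplication by transducer}

Because Lemma~\ref{lem:right} allows any column as the multiplier, we may
take complements in it.

\begin{lemma}\label{lem:left}
Let $\alpha_1\succeq\cdots\succeq\alpha_k$ be columns and let $\gamma_0$
be any column. For $i=1,\ldots,k$, put
$(\beta_i,\gamma_i)=\sigma(\gamma_{i-1},\alpha_i)$. Then
\[
\gamma_0\alpha_1\cdots\alpha_k\equiv\beta_1\cdots\beta_k\gamma_k
\qquad\text{and}\qquad
\beta_1\succeq\cdots\succeq\beta_k\succeq\gamma_k.
\]
\end{lemma}

\begin{proof}
The congruence holds by the definition of $\sigma$. By
Lemma~\ref{lem:dual},
$(\co{\gamma_i},\co{\beta_i})=\sigma(\co{\alpha_i},\co{\gamma_{i-1}})$.
This is the recursion of Lemma~\ref{lem:right} for
$\co{\alpha_k}\succeq\cdots\succeq\co{\alpha_1}$ and the multiplier
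$\co{\gamma_0}$. Hence
$\co{\gamma_k}\succeq\co{\beta_k}\succeq\cdots\succeq\co{\beta_1}$, and
taking complements finishes the proof.
\end{proof}

So ${}_aL$ is recognized by a transducer working from left to right. It
has the same states and the same edges to the final state as before. Its
initial state is $(\co\ew,a)$, and for each non-empty column $\alpha'$
with $\alpha\succeq\alpha'$ it has an edge labelled $(\alpha',\beta)$ from
$(\alpha,\gamma)$ to $(\alpha',\gamma')$, where now
$(\beta,\gamma')=\sigma(\gamma,\alpha')$.

\subsection{Deducing biautomaticity}

For $a\in A$, the relations $L_a$ and ${}_aL$ are rational. All their
pairs $(u,v)$ satisfy $|v|=|u|+1$, because $\equiv$ preserves length. So
by Proposition~\ref{prop:sync} they are regular under both paddings. The
relation $L_\ew={}_\ew L$ is the diagonal of $L$, which is regular too.
This proves the second main result.

\begin{theorem}\label{thm:biauto}
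The Plactic monoid $M_n$ is biautomatic, with biautomatic structure
$(A,L)$.
\end{theorem}

\begin{corollary}
The monoid $M_n$ has a biautomatic structure over every finite generating
set $B$.
\end{corollary}

\begin{proof}
Since $\equiv$ preserves length, $B$ contains $A$, and so
$L\subseteq B^*$. If $b\in B$ is represented by $a_1\cdots a_s\in A^*$,
then $L_b$ is a composite of $L_\ew$ and the relations $L_{a_i}$, and
similarly for ${}_bL$. Composites of rational relations are rational
\cite[Chapter~III]{berstel}, and all pairs $(u,v)$ in $L_b$ or ${}_bL$
satisfy $|v|=|u|+s$. Now apply Proposition~\ref{prop:sync}.
\end{proof}

\end{document}
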